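\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{A short proof of the classification of fractal squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau, Luo and Rao showed that the shape of the components of a fractal square $F$ of order $n$ is governed by the complement of $H=F+\Z^2$. We give a short proof of their theorem, in which the only input from plane topology is the crossing lemma for a rectangle. The proof also lowers the bound on the diameters of the bounded components of $H^c$ from $\sqrt2(n^2+1)^2/n$ to $\sqrt2\,n^2$.
\end{abstract}

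\maketitle

\section{\bf Introduction}

Fix an integer $n\geq2$ and a digit set $\D\subset\{0,1,\dots,n-1\}^2$ with $1<\#\D<n^2$. They determine a \emph{fractal square}, the non-empty compact set $F\subset\R^2$ such that
\begin{equation}\label{eq1.1}
nF=F+\D .
\end{equation}
It is the intersection of the decreasing sequence given by $F_0=I=[0,1]^2$ and $F_{k+1}=(F_k+\D)/n$. We write
$$
H=F+\Z^2 \quad\text{and}\quad H^c=\R^2\setminus H .
$$
Components are connected components, and those with at least two points are called \emph{non-trivial}.

\medskip

The study of connectedness of self-similar sets goes back to Hata \cite{Ha}. For fractal squares, criteria for total disconnectedness were found by Xi and Xiong \cite{XX} and by Roinestad \cite{Ro}. Lau, Luo and Rao \cite{LLR} then introduced $H$ and used it to classify all fractal squares. Their theorem underlies the result of Luo, Rao and Xiong \cite{LRX} that the components of $F$ are locally connected, and the finer classification of Conner, Kent, Luo and Yang \cite{CKLY}; see also the survey \cite{LR}. These papers quote the theorem from \cite{LLR}, and we know of no other proof. Our purpose is to give a simpler one, for the following form of the theorem.

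\begin{theorem}\label{main}
For a fractal square $F$, exactly one of the following holds:

{\rm (i)} every component of $H^c$ has diameter at most $\sqrt2\,n^2$, and $F$ has a non-trivial component which is not a line segment;

{\rm (ii)} every component of $H^c$ is unbounded, and either $F$ is totally disconnected or its non-trivial components are parallel line segments.
\end{theorem}

In particular, $H^c$ has a bounded component if and only if $F$ has a non-trivial component other than a segment. So the statement contains \cite[Theorem 1.1]{LLR}. It also contains \cite[Theorem 2.2]{LLR}, where the bound is $\sqrt2(n^2+1)^2/n$.

\medskip

Two ideas are taken from \cite{LLR}: a periodic curve in $H^c$ is found by the pigeonhole principle, and it serves as a barrier to magnified components of $F$. The simplification comes from three changes.

First, we shrink a large component of $H^c$ by the factor $n$ before moving it onto a deleted square (Proposition \ref{large}). The periodic curve then appears in a few lines. This replaces the three cases and the cutting of curves in \cite[Theorem 2.2]{LLR}, and it gives the better bound.

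Second, we prove the converse by following a generic line through $H^c$ (Proposition \ref{generic}). This treats all components of $H^c$ at once. It replaces both \cite[Lemma 2.1]{LLR} and the argument with boundaries of simply connected domains in \cite[Theorem 2.5]{LLR}.

Third, we cross two long segments instead of constructing whole lines in $H$ by compactness (Lemma \ref{cross}, whose statement is \cite[Corollary 2.4]{LLR}). Most of that proof deals with crossings on the boundary of a unit square, a point which is not discussed in \cite{LLR}.

\medskip

No result of \cite{LLR} is used below. Some input from plane topology is to be expected, since Drozdov and Tetenov \cite{DT} showed that the theorem fails for fractal cubes in $\R^3$.

\section{\bf Large components of $H^c$}

A \emph{unit square} is a set $a+I$ with $a\in\Z^2$, and the \emph{grid} is the union of the boundaries of these squares. Segments always have positive length. We record three immediate properties.

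\medskip

(P1) The set $H$ is closed and $H+\Z^2=H$. By \eqref{eq1.1} we have $nH\subset H$, that is, $H^c/n\subset H^c$.

\smallskip

(P2) For $a\in\Z^2$ we have $H\cap(a+I^\circ)\subset a+F$. The part of $H$ on the grid is $(F\cap\partial I)+\Z^2$.

\smallskip

(P3) A side of $I$ either lies in $F$ or meets $F$ in a set of length zero. Indeed, if $m$ digits lie in the row or column along this side, then $F_k$ meets the side in a closed set of length $(m/n)^k$.

\medskip

We also need the following classical fact.

\begin{Lem}[Crossing lemma]\label{rect}
Let $K$ be a compact subset of a closed rectangle $R$. Two opposite sides of $R$ are joined by a path in $R\setminus K$ if and only if no component of $K$ meets both of the other two sides.
\end{Lem}

The necessity holds because a path from left to right meets every path from top to bottom \cite{Ma}, and the components of the complement in $R$ of a path are path connected. For the sufficiency, split $K$ into two disjoint compact sets, one missing the top and the other missing the bottom \cite[Theorem 5.2]{Na}. Two such sets are avoided by some path from left to right \cite[Lemma 2.1]{LAT}.

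\begin{Prop}\label{large}
If a component $U$ of $H^c$ meets more than $n^2$ unit squares, then there is $q\in\Z^2\setminus\{0\}$ such that each component of $F$ lies in a line parallel to $q$.
\end{Prop}

\begin{proof}
Two of these squares are congruent modulo $n\Z^2$. As $U$ is open, it therefore meets $a+I^\circ$ and $a+nq+I^\circ$ for some $a,q\in\Z^2$ with $q\neq0$. Take $d\in\{0,\dots,n-1\}^2\setminus\D$ and put
$$
W=(d+I^\circ)/n,\qquad V=(U-a+d)/n .
$$
The open square $W$ misses $F_1$, so $W\subset H^c$ by (P2), while $V\subset H^c$ by (P1). Moreover $V$ meets both $W$ and $W+q$. Hence $W\cup V\cup(W+q)$ is a connected open subset of $H^c$, and it contains a path $\gamma$ from a point $w\in W$ to $w+q$.

The curve $\Gamma=\gamma+\Z q\subset H^c$ stays in a strip parallel to $q$ and runs from one end of it to the other. Since $\Z^2$ contains a non-zero vector perpendicular to $q$, there is $M$ such that every strip parallel to $q$ of width greater than $M$ contains an integer translate of $\Gamma$.

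Suppose that a component $C$ of $F$ lies in no line parallel to $q$. For large $k$, the narrowest strip parallel to $q$ containing $K=n^kC$ is wider than $M$. Cut from this strip a rectangle $R\supset K$. The continuum $K$ meets both sides of $R$ parallel to $q$. But $K\subset H$, so a translate of $\Gamma$ provides a path in $R\setminus K$ joining the other two sides. This contradicts Lemma \ref{rect}.
\end{proof}

\begin{Prop}\label{generic}
Suppose that each component of $F$ lies in a line parallel to a fixed vector $v\ne0$. Then, for almost every line $L$ parallel to $v$, the set $L\setminus H$ is unbounded and lies in a single component of $H^c$. Consequently every component of $H^c$ is unbounded.
\end{Prop}

\begin{proof}
A side of $I$ which is not parallel to $v$ cannot lie in $F$, so it meets $F$ in length zero by (P3). By (P2), almost every line $L$ parallel to $v$ thus meets the grid only in a discrete set of points of $H^c$. Fix such a line. These points form an unbounded subset of $L\setminus H$, and they divide $L$ into open intervals, each contained in an open unit square.

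Let $x,y\in L\setminus H$ be two points of one such interval. Inside its open unit square take a rectangle $R$ with two sides parallel to $L$ and the other two centred at $x$ and $y$. Make it so thin that the latter two sides miss $H$. By (P2), $R\cap H$ lies in a translate of $F$, so none of its components meets both sides parallel to $L$. By Lemma \ref{rect}, $x$ and $y$ belong to the same component of $H^c$.

The common endpoint of two adjacent intervals lies in the open set $H^c$. So all the intervals give the same component, and it contains $L\setminus H$. Finally, each component of $H^c$ is open, and therefore meets one of these lines.
\end{proof}

\section{\bf Line segments in $F$ and the classification}

It remains to rule out that the non-trivial components of $F$ are segments in several directions.

\begin{Lem}\label{cross}
If $F$ contains two non-parallel segments $S$ and $T$, then it has a non-trivial component which is not a segment.
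\end{Lem}

\begin{proof}
It suffices to find two non-parallel segments with a common point in one translate $a+F$. We say that a segment \emph{enters} $a+I$ if it meets $a+I^\circ$. If a segment of $H$ enters $a+I$, then its whole intersection with $a+I$ lies in $a+F$, by (P2) and since $F$ is closed.

\medskip

Case 1. \emph{$F$ contains a side $B$ of $I$.} By symmetry, let $B$ be the bottom side and let $T$ be non-horizontal. If $F$ also contains a vertical side, we are done. Otherwise no segment of $H$ lies in a vertical grid line, by (P2) and (P3). For large $k$, the segment $n^kT\subset H$ crosses a horizontal grid line at some point $p$. Just above $p$ it enters a square $a+I$ with $p\in a+B$. Then $a+F$ contains both $a+B$ and a piece of $n^kT$ ending at $p$.

\medskip

Case 2. \emph{$F$ contains no side of $I$.} Now no segment of $H$ lies in the grid. For large $k$, the interior of the parallelogram $\{n^k(s-t): s\in S,\ t\in T\}$ contains two lattice points $z$ and $z+(1,0)$. This means that $n^kS$ crosses $n^kT+z$ at a point $p$ and crosses $n^kT+z+(1,0)$ at a point $p'$, neither being an endpoint of the segments involved. All three segments lie in $H$.

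If $p\notin\Z^2$, the two segments crossing at $p$ enter any unit square containing $p$, and we are done. The same applies to $p'$. So let $p,p'\in\Z^2$. Then the slopes $\sigma$ of $S$ and $\tau$ of $T$ are finite and non-zero, as the segments do not lie in the grid. The abscissae of $p$ and $p'$ differ by $\tau/(\tau-\sigma)$, which would lie strictly between $0$ and $1$ if $\sigma\tau<0$. Hence $\sigma\tau>0$, and the two segments crossing at $p$ enter a common unit square with corner $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two alternatives are clearly exclusive. Suppose that some component of $H^c$ meets more than $n^2$ unit squares. By Proposition \ref{large}, each component of $F$ is a point or a segment parallel to $q$. By Proposition \ref{generic}, every component of $H^c$ is unbounded. Thus (ii) holds.

Otherwise each component of $H^c$ is covered by at most $n^2$ unit squares. Its orthogonal projection on any line is an interval covered by at most $n^2$ intervals of length at most $\sqrt2$, so its diameter is at most $\sqrt2\,n^2$. As $H^c\neq\emptyset$, Proposition \ref{generic} shows that the components of $F$ are not all points or parallel segments. So $F$ has a non-trivial component which is not a segment, or it contains two non-parallel segments. In view of Lemma \ref{cross}, (i) holds in both cases.
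\end{proof}

The same two propositions distinguish the two types in (ii). The second assertion below recovers the remaining part of \cite[Corollary 2.6]{LLR}.

\begin{Cor}
If $F$ is totally disconnected, then $H^c$ is connected. If $F$ has non-trivial components and they are all segments, then these are parallel to an integer vector and $H^c$ has infinitely many components.
\end{Cor}

\begin{proof}
In the first case Proposition \ref{generic} applies to every $v$. Given two components of $H^c$, take $v$ parallel to a line which meets both. All nearby parallel lines meet both as well, so the two components coincide.

In the second case (ii) holds, so the segments are parallel to the vector $q$ of Proposition \ref{large}. Let $S$ be one of them. For large $k$ the segment $n^kS$ is longer than $q$, so $n^kS+\Z q$ is a line in $H$. Its translates by the multiples of a non-zero integer vector perpendicular to $q$ lie in $H$ and cut the plane into infinitely many strips. These strips are integer translates of one another, so each of them contains a component of $H^c$.
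\end{proof}

\end{document}
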